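\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\ob}{\mathfrak a}
\newcommand{\pd}{\partial}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\OO}{\mathrm O}
\newcommand{\UU}{\mathrm U}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Or}{Or}
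\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\title{On the existence of canonical orientations\\ in gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gauge Orientation Problem of Joyce, Tanaka and Upmeier asks for orientations of the moduli spaces of connections on all principal $G$-bundles over all closed $n$-manifolds with a given geometric structure. The orientations should be natural and compatible with excision. We settle this problem for all $n\ge3$, all tangential structures, all real elliptic symbols and all Lie groups. There is a single obstruction, a $KO$-characteristic number on the reduced bordism of $BG$ in degree $n+1$. When it vanishes, the solutions are classified by the reduced bordism in degree $n$. For connected $G$, stable structures and $n\ge4$, the same number is the exact obstruction to naturality alone.

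We compute the obstruction for the standard gauge theories and all compact connected groups, and determine exactly which extra tangential data orient anti-self-dual instantons, and $G_2$-instantons with group $\SU(m)$, $m\ge4$. Finally we show that the obstruction survives in special holonomy: there is a loop in the moduli space of holonomy $G_2$ metrics on a closed $2$-connected $7$-manifold which reverses the orientation for $G_2$-instantons, for every nonabelian compact connected gauge group.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s1}

We begin with a precise form of the problem posed in \cite[Def.~1.5 \& Prob.~3.2]{JTU}.

\begin{dfn}\label{data}
Fix the following data.
\begin{itemize}
\item[(a)] A connected CW complex $B$ with a Euclidean vector bundle $V\to B$ of rank $n$. We assume $n\ge3$, or $n=2$ and $B$ is $B\OO(2)$ or $B\SO(2)$.
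\item[(b)] Euclidean vector bundles $E_0,E_1\to B$ and a {\it real elliptic symbol\/} $\sigma$. This is a continuous family of isomorphisms $\sigma(\xi):E_0\otimes\CC\to E_1\otimes\CC$, for unit vectors $\xi\in V$, with $\sigma(-\xi)=\overline{\sigma(\xi)}$.
\item[(c)] A Lie group $G$, with Lie algebra $\g$.
\end{itemize}
A {\it $B$-structure\/} on an $n$-manifold $X$ is a bundle map $TX\to V$ which is an isomorphism on fibres. For geometry with structure group $H\to\OO(n)$, take $B=BH$. Choosing extra data, such as a $\Spin^c$-structure, means replacing $B$ by a space over $B$. We call $B$ {\it stable\/} if $B\to B\OO(n)$ is pulled back from a fibration over $B\OO$, as for orientations, spin structures and $\Spin^c$-structures.
\end{dfn}

\begin{dfn}\label{pairs}
A {\it pair\/} $(X,P)$ is a closed connected $n$-manifold $X$ with a $B$-structure and a principal $G$-bundle $P\to X$. Let $D$ be a real elliptic operator on $X$ with symbol $\sigma$. As $\nabla$ ranges over the contractible space of connections on $P$, the determinants of the operators
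\[
D^{\nabla_{\Ad P}}\oplus(D\otimes\g)^*
\]
form a real line bundle. Write $\Or(X,P)$ for its set of two orientations. An element invariant under the gauge group is a {\it normalized orientation\/} of the moduli stack $\cB_P$ of connections, in the terminology of \cite{JTU}. Together with orientations of $\det D$ and $\g$, it orients every moduli space of solutions on $P$ whose deformation operator has symbol $\sigma$, see \cite[\S4]{JTU}.

Suppose $(X^+,P^+)$ and $(X^-,P^-)$ are identified, with their $B$-structures, over a common (possibly empty) open subset $U$, and $P^\pm$ are compatibly trivialized outside a compact subset of $U$. Then there is an {\it excision isomorphism\/} $\Or(X^+,P^+)\cong\Or(X^-,P^-)$, due to Donaldson \cite{Don} and Upmeier \cite{Up1}. We recall it in \S\ref{s21}.
\end{dfn}

\begin{prob}[Gauge Orientation Problem \cite{JTU}]\label{gop}
Choose $o(X,P)$ in $\Or(X,P)$ for every pair, so that:
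\begin{itemize}
\item[\bf(i)] $o$ is preserved by isomorphisms of pairs, and is continuous under deformations of the $B$-structure; and
\item[\bf(ii)] $o$ is preserved by all excision isomorphisms.
\end{itemize}
\end{prob}

A choice satisfying (i) is what gives enumerative invariants a well defined sign. Condition (ii) says that these signs are local.

\begin{dfn}\label{obs}
For a pointed space $Y$, let $\tO^B_m(Y)$ be the bordism group of compact $m$-manifolds $W$ with a map to $B$, a stable isomorphism $TW\cong V$, and a map $(W,\pd W)\to(Y,*)$. By doubling, every class has a closed representative. The Pontryagin--Thom construction gives $\tO^B_{n+k}(Y)=\pi_k(B^{-V}\wedge Y)$, where $B^{-V}$ is the Thom spectrum of $-V$.

Write $iV$ for $V$ with the involution $-1$. Over each finite subcomplex of $B$, the symbol defines a class in $KR_{\cs}(iV)$. By the Thom isomorphism for the Real bundle $V\oplus iV$ \cite{At}, this is a class $[\sigma]\in KO^0(B^{-V})$. Pairing with the product of $[\sigma]$ and $[\Ad]-[\g]\in\widetilde{KO}{}^0(BG)$ defines the {\it obstruction}
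\[
\ob:\tO^B_{n+1}(BG)=\pi_1(B^{-V}\wedge BG)\longrightarrow\pi_1(KO)=\Z_2 .
\]
\end{dfn}

\begin{thm}\label{main}
Let $B,\sigma,G$ be as in Definition\/ {\rm\ref{data}}.
\begin{itemize}
\item[\bf(a)] Problem\/ {\rm\ref{gop}} has a solution if and only if\/ $\ob=0$.
\item[\bf(b)] If\/ $o$ is a solution, then the solutions are exactly $\epsilon([X,P])\,o(X,P)$, for a unique and arbitrary function $\epsilon:\tO^B_n(BG)\to\{\pm1\}$.
\item[\bf(c)] Suppose $G$ is connected, $B$ is stable and $n\ge4$. If some choice of orientations satisfies\/ {\rm(i)}, then $\ob=0$. Hence some choice satisfies both\/ {\rm(i)} and\/ {\rm(ii)}.
\end{itemize}
\end{thm}

For compact connected $G$ we compute $\ob$ in \S\ref{s4}. Consider the condition
\begin{itemize}
\item[$(\dagger)$] the map $\pi_1(G)\to\pi_1(\SO)=\Z_2$ induced by the adjoint representation kills every element of order $2$.
\end{itemize}
It holds for $\UU(m)$, $\SO(2k)$ and $\mathrm{PU}(4k)$, and fails for $\SO(2k+1)$ and $\mathrm{PU}(4k+2)$. The answers are as follows.
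\begin{center}
\begin{tabular}{l|c|l|l}
gauge theory & $n$ & structure group & solvable\\ \hline
flat connections & $2,3$ & $\OO(n)$ & always\\
anti-self-dual instantons & $4$ & $\SO(4)$ & iff $(\dagger)$\\
Kapustin--Witten & $4$ & $\SO(4)$ & always\\
Haydys--Witten, oriented & $5$ & $\SO(4)$ & always\\
Haydys--Witten, unoriented & $5$ & $\SO(4)\times\OO(1)$ & iff $(\dagger)$\\
$G_2$-instantons & $7$ & $G_2$ & iff $G$ abelian\\
$\Spin(7)$-instantons & $8$ & $\Spin(7),\SU(4),\Sp(2)$ & iff $G$ abelian
\end{tabular}
\end{center}
The other theories in \cite[\S4]{JTU} are oriented there without extra data.

The last two lines allow structures with torsion. The Donaldson--Segal programme \cite{DS} starts from manifolds with holonomy $G_2$. These are far too rigid for cutting and pasting, and one might hope that they do carry canonical orientations. Our second main result shows that they do not.

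\begin{thm}\label{g2}
There exist a closed\/ $2$-connected\/ $7$-manifold $X$, a diffeomorphism $f$ of $X$, and a path $(\varphi_t)_{t\in[0,1]}$ of torsion-free $G_2$-structures with holonomy $G_2$ and $\varphi_1=f^*\varphi_0$, with the following property. For every nonabelian compact connected Lie group $G$ there are a principal $G$-bundle $P\to X$ and a lift of $f$ to $P$ whose monodromy on $\Or(X,P)$, for the Dirac operator, is $-1$.

Thus Problem\/ {\rm\ref{gop}(i)} has no solution even on manifolds with holonomy $G_2$.
\end{thm}

\begin{rem}{\bf(Earlier work.)}
Joyce, Tanaka and Upmeier \cite{JTU} construct orientations case by case in dimensions up to $6$, extending the method of Donaldson \cite{Don}. Joyce and Upmeier \cite{JU1} treat $\SU(m)$ and $\UU(m)$ in dimension $7$, after choosing a {\it flag structure\/} \cite{J2}. The closest work is their monograph \cite{JU2}. It rests on Upmeier's bordism invariance of orientations for Dirac operators \cite{Up2}, decides orientability by bordism computations, and builds orientations from flag structures in dimensions $7$ and $8$. Karpov \cite{Kar} builds on it to orient curve counts in families of Calabi--Yau $4$-folds.

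For Dirac operators, the `if' part of Theorem \ref{main}(a) is close to this theory. The main new points are the converse, the classification, part (c), and the freedom to use any symbol and any structure. That locality should force bordism invariants of anomalies to vanish is a familiar principle in physics, see \cite{DL,FH}; here it is derived from excision alone. The use of submersions to model Thom spectra comes from Galatius--Madsen--Tillmann--Weiss \cite{GMTW}. Topologically nontrivial families of torsion-free $G_2$-structures appear in \cite{CGH,He,Th}, but we know of no earlier result on their effect on orientations.
\end{rem}

Section \ref{s2} computes the monodromy of orientations in families of open manifolds. Section \ref{s3} proves Theorem \ref{main}, \S\ref{s4} applies it, and \S\ref{s5} proves Theorem~\ref{g2}.

\section{Orientations in families of open manifolds}\label{s2}

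All constructions below are unchanged by small perturbations, so we tacitly make bundles and symbols smooth.

\subsection{Families and their orientation covers}\label{s21}

\begin{dfn}\label{fam}
A {\it family\/} over a manifold $S$ consists of:
\begin{itemize}
\item a submersion $p:W\to S$, not necessarily proper, with $n$-dimensional fibres $W_t$ and a $B$-structure on the vertical tangent bundle $T_pW$;
\item a principal $G$-bundle $P\to W$;
\item a closed set $K\subset W$, proper over $S$, called the {\it support}, and a trivialization $\tau$ of $P$ over $W\setminus K$.
\end{itemize}
\end{dfn}

Choose $\chi:W\to[0,1]$ equal to $1$ near $K$, with support proper over $S$. Consider the vertical symbol of order zero
\begin{equation}\label{sym}
s=\begin{pmatrix}\chi\,\sigma&-(1-\chi)\tau^{-1}\\(1-\chi)\tau&\chi\,\sigma^*\end{pmatrix}:
\begin{matrix}E_0\otimes\Ad P\\ \oplus\\ E_1\otimes\g\end{matrix}\longrightarrow
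\begin{matrix}E_1\otimes\Ad P\\ \oplus\\ E_0\otimes\g.\end{matrix}
\end{equation}
It is real and elliptic. Where $\chi=0$ it is a bundle isomorphism, which is an isometry for a suitable metric on $\Ad P$. When $K$ is compact, $s$ represents the product of $[\sigma]$ and $[\Ad P]-[\g]$ in $KR_{\cs}(iT_pW)$.

On $W_t$, take a real pseudodifferential operator with symbol $s$ whose Schwartz kernel is that of this bundle isomorphism outside a compact set. Such operators are Fredholm and form a convex set, so the orientations of their determinants form a well defined $\Z_2$-torsor. Near a compact subset of a fibre, a submersion is a product. So these torsors form a double cover $\Or\to S$, independent of $\chi$. This is the construction of \cite[\S2]{Up1} and \cite[\S3.1]{JTU}. It has three evident properties.
\begin{itemize}
\item[(O1)] $\Or$ is unchanged if $W$ is replaced by an open neighbourhood of $K$.
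\item[(O2)] $\Or$ is unchanged if $(K,\tau)$ is altered within a closed set proper over $S$, since we may take $\chi=1$ near that set.
\item[(O3)] If $W_t$ is closed and connected, then $\Or_t=\Or(W_t,P)$, since we may take $\chi=1$ on $W_t$.
\end{itemize}
The excision isomorphism is $\Or(X^+,P^+)\cong\Or(U,P,\tau)\cong\Or(X^-,P^-)$, given by (O1) and (O3).

\subsection{The monodromy of a family over the circle}\label{s22}

Let $W\to\cS^1$ be a family. Give $\cS^1$ its bounding stable framing, so that $TW\cong V$ stably. A compact codimension zero neighbourhood of $K$ then defines a class $[W,P]\in\tO^B_{n+1}(BG)$. We regard a family over $\R$ with compact support as a family over $\cS^1=\R\cup\{\infty\}$.

\begin{prop}\label{mono}
The monodromy of\/ $\Or\to\cS^1$ is $(-1)^{\ob[W,P]}$.
\end{prop}

This is an index theorem for submersions, related to those of Connes--Skandalis \cite{CS} and Ebert \cite{Eb}. We need it for arbitrary real symbols, so we deduce it from the theorem of Atiyah and Singer for fibre bundles.

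\begin{proof}
For any submersion $p:W\to S$ there are analytic and topological index maps $KR_{\cs}(iT_pW)\to KO_{\cs}(S)$. The first is defined as in \cite{AS}, using operators of order zero as above; finitely many compactly supported sections span all their cokernels. The second is defined by a fibrewise Pontryagin--Thom collapse. Both commute with extension by zero from open subsets of $W$ and of $S$. Both commute with the external product by a vector bundle on a closed manifold $S'$, where $W\times S'$ lies over $S\times S'$. Let $\delta$ be their difference. We claim that $\delta=0$ for $S=\cS^1$.

If $p$ is a fibre bundle with closed fibre and closed base, then $\delta=0$ by \cite{AS}. It follows that $\delta=0$ when $W$ is an open subset of a vector bundle over any base $S$. Indeed, embed the vector bundle in its fibrewise one-point compactification. Choose a compact codimension zero $S_0\subset S$ whose interior contains the image of the support of the given class, and extend the sphere bundle over the double of $S_0$. The double retracts onto its second half, so $KO_{\cs}(\operatorname{int}S_0)$ injects into the $KO$-group of the double, where $\delta$ vanishes.

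Now let $S=\cS^1$ and $s\in KR_{\cs}(iT_pW)$. Choose $j:W\to\R^N$ with $8\mid N$ and $(p,j)$ an embedding. Let $\beta\in KO_{\cs}(\R^N)\subset KO(\cS^N)$ be the Bott class. For the submersion $W\times\cS^N\to\cS^1\times\cS^N$ we have $\delta(s\beta)=\delta(s)\beta$. Concentrate $\beta$ near $0$, and translate it to $j(w)$ over each $w\in W$. This homotopy shows that $s\beta$ is extended by zero from
\[
Q=\{(w,x)\in W'\times\R^N:|x-j(w)|<\epsilon\},
\]
where $W'$ is a relatively compact neighbourhood of the support of $s$.

Let $T\subset\cS^1\times\R^N$ be the image of $Q$, an open set. For small $\epsilon$ it lies in a fibrewise tubular neighbourhood of $W$, with projection $r:T\to W$. The fibre of $Q$ over $(t,x)$ lies in a small geodesic ball in $W_t$ about $r(t,x)$. So the inverse of the vertical exponential map embeds $Q$ as an open subset of the vector bundle $r^*T_pW\to T$. Hence $\delta(s\beta)=0$, and $\delta(s)=0$ by Bott periodicity.

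Apply this to \eqref{sym}. The monodromy is given by $w_1$ of the analytic index. The topological index is the composite $\cS^1_+\to B^{-V}\wedge BG\to KO$ of the collapse map with the class of Definition \ref{obs}. Finally, $w_1:KO(\cS^1)\to\Z_2$ is evaluation on the class of the bounding framed circle, and the collapse map sends that class to $[W,P]$.
\end{proof}

\section{Solving Problem \ref{gop}}\label{s3}

The idea is that a family over $\R$ amounts to a chain of excisions, and that every bordism can be made into such a family.

\subsection{Closing up manifolds with boundary}\label{s31}

\begin{lem}\label{close}
Let $M$ be a compact $n$-manifold with a $B$-structure and no closed components. Then $M$ embeds, with its $B$-structure, in a closed connected $n$-manifold with a $B$-structure.
\end{lem}

\begin{proof}
This is clear in our two cases with $n=2$, so let $n\ge3$. We may assume $M\ne\emptyset$. Join the components by $1$-handles. As $B$ is connected, the structure extends over one of the two ways of attaching each handle. Boundary connected sum with the framed manifolds $\cS^1\times D^{n-1}$ and $\cS^2\times D^{n-2}$ changes the Euler characteristic by $-1$ and $+1$ respectively. So we may assume that $M$ is connected with Euler characteristic zero.

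Then the outward normal along $\pd M$ extends to a nowhere zero vector field on $M$. The tangent bundle of the double of $M$ consists of two copies of $TM$, glued by reflection in the normal. This reflection extends over the second copy. So the tangent bundle is the pullback of $TM$ by the folding map, and the double inherits a $B$-structure extending that of $M$.
\end{proof}

\subsection{Turning bordisms into families}\label{s32}

Call a family {\it thin\/} if its support contains no connected component of any fibre.

\begin{prop}\label{subm}
{\bf(a)} Every class in $\tO^B_{n+1}(BG)$ is represented by a thin family over $\R$ with compact support.

\noindent{\bf(b)} Let $(X_0,P_0)$, $(X_1,P_1)$ be pairs with the same class in $\tO^B_n(BG)$. Then there is a thin family over $\R$ whose support lies in an open subfamily equal to the constant family $(X_0,P_0)$ for $t\ll0$, and to $(X_1,P_1)$ for $t\gg0$.
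\end{prop}

\begin{proof}
In (a) put $X_0=X_1=\emptyset$. In either case we have a compact $(n+1)$-manifold $W_0$, with $TW_0\cong V$ stably, and a $G$-bundle $P$. Its boundary is $X_0\amalg X_1\amalg Y$, and $P$ is trivialized near $Y$.

\step1 Trivialize $P$ near one interior point of each component of $W_0$. Delete these points and $Y$, and attach
\[
A=X_0\times(-\infty,0]\ \amalg\ X_1\times[1,\infty).
\]
Call the result $W$. Then $P$ is trivialized outside the union $K$ of $A$ and a compact set.

Because of the punctures, $(W,A)$ has the homotopy type of a relative CW complex of dimension at most $n$. Since $\OO/\OO(n+1)$ is $n$-connected, the stable isomorphism is homotopic rel $A$ to an isomorphism $TW\cong V\oplus\R$. Projection to $\R$ gives a nowhere zero $1$-form, equal to $dt$ near $A$.

We apply Phillips' theorem \cite{Ph} in its relative form \cite[\S7.2]{EM}. This says that if every component of $W\setminus A$ has an exit to infinity, then a nowhere zero $1$-form which is the differential of a given function near $A$ is homotopic rel $A$, through nowhere zero forms, to the differential of an extension of that function. The punctures provide the exits. We obtain a submersion $p:W\to\R$ equal to $t$ on $A$, and the homotopy identifies $T_pW$ with $V$. As $K$ is proper over $\R$, this family has all the required properties except thinness.

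\step2 In case (b), shrink $K$ by trivializing $P$ over the product of a small open ball in $X_i$ and an open ray, for $i=0,1$. In both cases, all components of fibres contained in $K$ now lie in one compact set. Cover it by finitely many charts $D^n\times I_j$ in which $p$ is the projection to $I_j$. In each chart choose the graph of a map $I_j\to\operatorname{int}D^n$. Since $n+1\ge3$, we can make these arcs disjoint. Thicken them to disjoint closed balls $B_j$, ellipsoids in suitable charts, so that $\pd B_j$ meets each fibre in a nowhere dense subset. Put
\[
K'=\Bigl(K\setminus\bigcup\nolimits_j\operatorname{int}B_j\Bigr)\cup\bigcup\nolimits_j\pd B_j .
\]
Trivialize $P$ arbitrarily over each $\operatorname{int}B_j$, and by $\tau$ on the rest of $W\setminus K'$.

A component of a fibre which lay in $K$ meets one of the arcs, so it does not lie in $K'$. Any other component has an open subset outside $K$, and hence a point outside $K\cup\bigcup_j\pd B_j$. So the new family is thin.
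\end{proof}

\subsection{Proof of Theorem \ref{main}(a),(b)}\label{s33}

By a {\it move\/} between pairs we mean an isomorphism, a deformation of the $B$-structure, or an excision. Each move induces an isomorphism of the sets $\Or(X,P)$. A solution is a choice of elements preserved by all moves.

\step1 {\it Every chain of moves is the parallel transport along a family.} This is clear for isomorphisms and deformations. For an excision, with bundles trivialized outside a compact $K_0\subset U$, take
\begin{align*}
W&=X^+\times(-\infty,0)\ \cup\ U\times\R\ \cup\ X^-\times(0,\infty),\\
K&=X^+\times(-\infty,-1]\ \cup\ K_0\times\R\ \cup\ X^-\times[1,\infty).
\end{align*}
Here $W$ is Hausdorff and $K$ is proper over $\R$. Transport from $t=-1$ to $t=1$ is the excision isomorphism, by its definition. These families can be concatenated. A compact neighbourhood of the support over a finite interval is a bordism, so moves preserve the class $[X,P]\in\tO^B_n(BG)$.

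\step2 {\it If\/ $\ob=0$ there is a solution.} A closed chain of moves gives a family over $\cS^1$. By Proposition \ref{mono} it acts trivially on $\Or(X,P)$. So we may choose $o$ at one pair in each equivalence class under moves, and transport it to the others.

\step3 {\it A solution $o$ defines a continuous section of\/ $\Or$ in every thin family over $\R$.} By thinness, $K\cap W_t$ has a compact codimension zero neighbourhood $M\subset W_t$ with no closed components. Embed $M$ in a closed connected $X$ by Lemma \ref{close}, and extend $P|_M$ over $X$ using $\tau$. By (O1), $o(X,P)$ gives an element of $\Or_t$. Any two choices are related by an excision, so this element is well defined by (ii).

For a small interval $J$ about $t$, the inclusion of $M$ extends to an embedding of $M\times J$ in $W$ over $J$, whose interior contains the support over $J$. The resulting path of $B$-structures on $M$ extends to $X$ by homotopy extension, and $P$ extends to $X\times J$. So the section is continuous by (i).

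\step4 {\it If there is a solution then $\ob=0$.} Represent a class by a family as in Proposition \ref{subm}(a). For $|t|\gg0$ the support is empty, and (O1) identifies $\Or_t$ with the torsor of the empty manifold. By (ii), the section of Step 3 gives the same element of this torsor at both ends. So it extends over $\cS^1$, and $\ob[W,P]=0$ by Proposition \ref{mono}. This proves (a).

\step5 By Step 1, multiplying a solution by a function of $[X,P]$ gives a solution. Conversely, the ratio of two solutions is a sign $\epsilon(X,P)$. By Step 3 it extends to a continuous, hence constant, function along each thin family. By Proposition \ref{subm}(b) it depends only on $[X,P]$.

For uniqueness of $\epsilon$ we need every class in $\tO^B_n(BG)$ to come from a pair. Take a representative $M$, and remove balls so that it has no closed components. Then $M$ has the homotopy type of an $(n-1)$-complex, so the stable isomorphism $TM\cong V$ comes from a $B$-structure. Apply Lemma \ref{close} and extend $P$ trivially. This proves (b).\qed

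\subsection{Proof of Theorem \ref{main}(c)}\label{s34}

We use Quinn's theorem \cite[Th.~1.1]{Qu}, see also \cite{Ra}. A closed connected manifold $W$ of dimension at least $5$ has an open book decomposition if its dimension is odd, or if its dimension is even and its asymmetric signature vanishes. The asymmetric signature is an invariant of bordism over $B\pi_1(W)$. In particular, $W$ is an open book if it bounds a compact manifold $N$ with $\pi_1(W)\to\pi_1(N)$ an isomorphism.

Let $B$ be pulled back from $B'\to B\OO$. The map $B\to B'$ is $n$-connected and $BG$ is simply-connected. So $\tO^B_{n+1}(BG)$ is the usual reduced bordism group of manifolds with stable $B'$-structure. Also, a stable $B'$-structure on a bundle of rank $n$ is the same as a $B$-structure. We show that every class is represented by a fibre bundle of pairs over $\cS^1$. Condition (i) makes the monodromy of such a bundle trivial, so Proposition \ref{mono} will give $\ob=0$.

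Represent the class by a connected $W_0$ with nonempty boundary, and choose a handle decomposition without $(n+1)$-handles. The cocores of the $n$-handles are arcs. As $BG$ is simply-connected, we may deform the map $W_0\to BG$, rel boundary, to be constant on the $n$-handles. Deleting these handles does not change the class. Now $(W_0,\pd W_0)$ is $1$-connected. So the double $W=\pd(W_0\times[0,1])$ has the same fundamental group as $W_0\times[0,1]$. With $P$ extended trivially over the second half, $W$ represents our class.

By Quinn's theorem $W=T\cup(\pd F\times D^2)$, where $T$ is the mapping torus of a diffeomorphism of the page $F$ fixing $\pd F$. The binding $\pd F$ bounds a page inside $W$. Hence the $B'$-structure and the bundle on $\pd F\times D^2$ extend over $F\times D^2$. Attaching $F\times D^2$ to $W\times[0,1]$ along $\pd F\times D^2$ gives a bordism from $W$ to $T\cup(F\times\cS^1)$. This connected manifold fibres over $\cS^1$. After lifting the projection to a finite cover of $\cS^1$ if necessary, the fibres are connected. Using the bounding framing of $\cS^1$, the stable $B'$-structure gives a $B$-structure on the vertical tangent bundle, as required.\qed

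\section{Application to particular gauge theories}\label{s4}

In this section $G$ is compact and connected. The symbols are those listed in \cite[\S4.2]{JTU}. We use closed representatives of bordism classes where convenient.

\subsection{Flat connections}\label{s41}

Write $e(V)$ for the symbol of $d+d^*:\Lambda^{\rm even}V\to\Lambda^{\rm odd}V$.

\begin{lem}\label{euler}
Suppose $B=B'\times B''$, $V=V'\oplus V''$ and $[\sigma]=[\sigma']\cdot[e(V'')]$. Let $\ob'$ be the obstruction for $\sigma'$. Then $\ob[W,P]=\ob'[Z,P|_Z]$, where $Z\subset W$ is the zero set of a transverse section of\/ $V''$.
\end{lem}

\begin{proof}
The class of $e(V'')$ is the restriction to $iV''$ of the Thom class of $V''\oplus iV''$. So $[\sigma]$ is the pullback of $[\sigma']$ along the map $B^{-V}\to(B')^{-V'}$ given by the zero section of $V''$. On bordism this map takes $W$ to $Z$.
\end{proof}

\begin{thm}\label{flat}
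For the operator $d+d^*$ on unoriented manifolds of any dimension $n\ge2$, Problem\/ {\rm\ref{gop}} is solvable for all\/ $G$.
\end{thm}

\begin{proof}
Take $B'$ to be a point and $V'=0$ in Lemma \ref{euler}. Then $\ob$ factors through the first reduced stable homotopy group of $BG$, which is zero.
\end{proof}

For $n=3$ this recovers the orientations of \cite[\S4.2.2]{JTU}. On non-orientable surfaces, \cite[\S4.2.1]{JTU} gives canonical orientations for simply-connected $G$ and for $\UU(m)$.

\subsection{Instantons and the Kapustin--Witten equations on 4-manifolds}\label{s42}

\begin{lem}\label{lie}
If\/ $(\dagger)$ holds then $w_3(\Ad)=0$ in $H^3(BG;\Z_2)$. If it fails, there is a homomorphism $\SO(3)\to G$ under which $w_2(\Ad)$ and $w_3(\Ad)$ pull back to $w_2$ and $w_3$.
\end{lem}

\begin{proof}
The map in $(\dagger)$ is $w_2(\Ad)\in H^2(BG;\Z_2)=\operatorname{Hom}(\pi_1G,\Z_2)$, and $w_3=\Sq^1w_2$. If $(\dagger)$ holds, this map lifts to $\Z_4$, so $w_3(\Ad)=0$.

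Otherwise choose $\gamma\in\pi_1G$ of order $2$ on which it is nonzero. Regard $\gamma$ as a central involution in the universal cover $\tilde G$ of $[G,G]$. It suffices to find $\SU(2)\to\tilde G$ taking $-1$ to $\gamma$, and we may assume $\tilde G$ simple. For $\SU(2k)$ and $\Sp(k)$ use the diagonal $\SU(2)$. For the kernel of $\Spin(k)\to\SO(k)$ use $\Spin(3)$. For the other two central involutions of $\Spin(4k)$, use the action of $\SU(2)$ on $\HH^k$ and its conjugate by a reflection. For $E_7$ use the principal $\SU(2)$. There are no other central involutions.
\end{proof}

\begin{thm}\label{asd}
For the anti-self-dual symbol and $B=B\SO(4)$,
\begin{equation}\label{asdf}
\ob[W,P]=\int_W\Sq^2w_3(\Ad P)=\int_Ww_3(W)\,w_2(\Ad P).
\end{equation}
\begin{itemize}
\item[\bf(a)] Problem\/ {\rm\ref{gop}} is solvable if and only if\/ $(\dagger)$ holds.
\item[\bf(b)] If\/ $(\dagger)$ fails, then extra data $B\to B\SO(4)$ make it solvable if and only if\/ $w_3(V)=0$ in $H^3(B;\Z_2)$.
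\item[\bf(c)] For the Kapustin--Witten symbol it is solvable for all\/ $G$.
\end{itemize}
\end{thm}

\begin{proof}
The second equality in \eqref{asdf} follows from Wu's formulae. Both sides of the first are defined for any stable oriented bundle in place of $\Ad P$. So they are homomorphisms on
\[
\tO^{B\SO(4)}_5(B\SO)\cong\tO_5^{\SO}(B\SO)\cong H_5(B\SO;\Z)\cong\Z_2 .
\]
It suffices to show that both are nonzero. The class $\Sq^2w_3$ is nonzero on $H_5(B\SO;\Z)=\Z_2$, because $\Sq^1\Sq^2w_3=w_3^2\ne0$.

For $\ob$, take the mapping torus of complex conjugation on $\CP^2$. Lift it to the $\SO(3)$-bundle $\R\oplus\mathcal O(1)$, acting by $-1$ on $\R$ and by conjugation on $\mathcal O(1)$. On the determinant of $D\otimes\mathcal O(1)$ the lift acts by $(-1)^{\ind_\CC}$, where $\ind_\CC=\ind D\pm1$ by the index theorem. The summand $\R$ together with the normalizing term $(D\otimes\R^3)^*$ contributes $(-1)^{\ind D}$. So the monodromy is $-1$. By Proposition \ref{mono} this proves \eqref{asdf}, and shows that \eqref{asdf} is nonzero for $G=\SO(3)$. Part (a) now follows from Lemma \ref{lie}.

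In (b), `if' is clear from \eqref{asdf}. Suppose $w_3(V)\ne0$. Choose a closed connected $3$-manifold $M\to B$ with $\int_Mw_3(V)=1$. Stable bundles on $M$ are determined by $w_1$ and $w_2$. By Poincar\'e duality, every class in $H^2(M;\Z_2)$ lifts to a twisted Euler class for the orientation system of $M$. So there is a rank $2$ bundle $\nu\to M$ with $TM\oplus\nu\cong V$ stably. Let $W$ be its disc bundle, which is oriented. Its mod $2$ Thom class is $w_2$ of an $\SO(3)$-bundle on $W/\pd W$, since the only obstruction is a torsion class in $H^5(W,\pd W;\Z)=\Z$. By Lemma \ref{lie} and \eqref{asdf}, the induced $G$-bundle has $\ob=1$.

The Kapustin--Witten symbol is the sum of the anti-self-dual symbols for the two orientations \cite[\S4.2.6]{JTU}. As \eqref{asdf} does not depend on the orientation, the two obstructions cancel, giving (c).
\end{proof}

For general connected $G$, the orientations of \cite[\S4.2.3 \& \S4.2.6]{JTU} use a $\Spin^c$-structure in both theories. Theorem \ref{asd} says exactly when this can be dropped. The sign on $\CP^2$ is due to Donaldson \cite{Don}, and for $\mathrm{PU}(m)$ part (a) agrees with the signs found by Kronheimer \cite{Kr}.

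\subsection{The Haydys--Witten equations on 5-manifolds}\label{s43}

\begin{thm}\label{hw}
For the Haydys--Witten symbol on oriented\/ $5$-manifolds, Problem\/ {\rm\ref{gop}} is solvable for all\/ $G$. On unoriented\/ $5$-manifolds it is solvable if and only if\/ $(\dagger)$ holds.
\end{thm}

\begin{proof}
In the unoriented case $B=B\SO(4)\times B\OO(1)$ and $V=V'\oplus V''$. The operator of \cite[\S4.2.7]{JTU} is obtained by rolling up the tensor product of the complexes
\[
\Lambda^0\to\Lambda^1V'\to\Lambda^2_+V'\qquad\text{and}\qquad\Lambda^0\to\Lambda^1V''.
\]
So Lemma \ref{euler} applies, with $Z$ dual to $w_1(W)$. By \eqref{asdf},
\[
\ob[W,P]=\int_Ww_1(W)\Sq^2w_3(\Ad P)=\int_Ww_3(\Ad P)^2 .
\]
This vanishes if $W$ is oriented or if $(\dagger)$ holds.

The map $B\to B\OO$ is $4$-connected and $B\SO(3)$ is simply-connected. So $\tO_6^B(B\SO(3))$ maps onto reduced unoriented bordism, and hence onto $H_6(B\SO(3);\Z_2)$. As $w_3^2\ne0$, Lemma \ref{lie} gives $\ob\ne0$ when $(\dagger)$ fails.
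\end{proof}

The case of simply-connected $G$ is in \cite[\S4.2.7]{JTU}.

\subsection{Instantons on 7- and 8-manifolds}\label{s44}

Here $\sigma$ is the symbol of the Dirac operator if $n=7$, and of the positive Dirac operator if $n=8$. For a $G$-bundle on a closed spin $8$-manifold put
\[
I(W,P)=\int_W\hat A(W)\bigl(\operatorname{ch}(\Ad P\otimes\CC)-\dim\g\bigr)\in\Z .
\]
For $n=8$, the class $[\sigma]$ is the Atiyah--Bott--Shapiro Thom class. For $n=7$, it is the restriction of that class along $iV\subset i(V\oplus\R)$. This restriction is multiplication by the generator $\eta$ of $\pi_1(KO)$ \cite[\S3]{At}. Writing $\cS^1_{\rm nb}$ for the non-bounding circle, we obtain
\begin{equation}\label{dirac}
\begin{aligned}
\ob[W,P]&=I(W,P)\bmod2&&\text{if }n=7,\\
\ob[W\times\cS^1_{\rm nb},P]&=I(W,P)\bmod 2&&\text{if }n=8.
\end{aligned}
\end{equation}
Let $\lambda=p_1(W)/2$. It reduces mod $2$ to $w_4(W)$, which is the fourth Wu class. For $G=\SU(2)$ and $c=c_2(P)$ we have $\operatorname{ch}(\Ad P\otimes\CC)=3-4c+\frac43c^2$, so
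\begin{equation}\label{su2}
I(W,P)=\int_Wc^2+\tfrac13\int_W(c^2+\lambda c).
\end{equation}

\begin{lem}\label{root}
If\/ $G$ is nonabelian, there is a homomorphism $\SU(2)\to G$ such that extension of structure group preserves $I$ modulo $2$.
\end{lem}

\begin{proof}
Use the $\SU(2)$ of a long root. Then $\g\cong\mathfrak{su}(2)\oplus(\CC^2)^k\oplus\R^l$. The trivial summands contribute zero, and the complex summands have even real index.
\end{proof}

\begin{thm}\label{78}
{\bf(a)} For $n=7$ and $B=BG_2$, and for $n=8$ and $B=B\Spin(7)$, $B\SU(4)$ or $B\Sp(2)$, Problem\/ {\rm\ref{gop}} is solvable if and only if\/ $G$ is abelian.

\noindent{\bf(b)} Let $n=7$ and $G=\SU(m)$ with $m\ge4$. Extra data $B\to B\Spin(7)$ make Problem\/ {\rm\ref{gop}} solvable if and only if\/ $w_4(V)$ vanishes on $H_4(B;\Z)$.
\end{thm}

\begin{proof}
(a) If $G$ is abelian then $\Ad$ is trivial, so $\ob=0$. Let $W$ be $\mathbb{HP}^2$ minus a ball, with the tautological $\SU(2)$-bundle. It is the disc bundle of a quaternionic line bundle over $\cS^4$. So its stable tangent bundle reduces to $\SU(2)$, and hence to each of the groups listed. Here $c=-\lambda$ and $\int c^2=1$, so $I=1$ by \eqref{su2}. Apply \eqref{dirac} and Lemma \ref{root}.

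(b) Let $E$ be the rank $m$ bundle associated to $P$. Expanding $\operatorname{ch}(E\otimes E^*)$ shows that $I$ is $\int c_2^2$ plus $2m$ times the Dirac index of $E-\CC^m$. Hence
\[
\ob[W,P]=\int_Wc_2^2=\int_Ww_4(V)\,c_2\pmod2,
\]
which gives `if'. Conversely, suppose $\int_Mw_4(V)=1$ for a closed oriented $4$-manifold $M\to B$. The stable bundle $V-TM$ has $w_2=w_2(M)$, which has an integral lift. On a $4$-complex this implies that it is represented by a complex bundle $\nu$ of rank $2$. Let $W$ be the disc bundle of $\nu$. The $K$-theory Thom class of $\nu$ is represented by an $\SU(4)$-bundle on $W/\pd W$ whose $c_2$ is the Thom class, up to sign. For this bundle $\ob=1$.
\end{proof}

The parity formula for $I$ appears in \cite{Wa,JU1}, and the class of $\mathbb{HP}^2$ is prominent in \cite{JU2}. Part (b) identifies exactly what any tangential substitute for the flag structures of \cite{JU1} must do. In dimension $8$ no tangential data at all suffice for $\SU(m)$, $m\ge3$. This is because the manifold $\SU(3)$ is parallelizable and has a non-orientable $\cB_P$, by \cite[\S1]{JU2}.

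\section{An orientation-reversing loop of holonomy $G_2$ metrics}\label{s5}

We now prove Theorem \ref{g2}. By \eqref{dirac} and \eqref{su2}, we need a family of holonomy $G_2$ manifolds over $\cS^1$ whose total space has odd intersection form. We use the twisted connected sum construction \cite{Ko,CHNP}, and move one building block around a degeneration with three nodes.

\subsection{Constructing the loop}\label{s51}

\step1 {\it The $K3$ surface.} Let $L$ be the $K3$ lattice. Any even lattice of rank $3$ embeds primitively in the sum of three hyperbolic planes. So there is a primitive sublattice $N\subset L$ with basis $h_+,h_-,\ell$ such that
\[
h_\pm^2=4,\quad \ell^2=-2,\quad h_+\cdot\ell=1,\quad h_-\cdot\ell=h_+\cdot h_-=0 .
\]
Its orthogonal complement has signature $(1,18)$. Choose $k\in N^\perp\otimes\R$ with $k^2=4$ and $k^\perp\cap L=N$. The classes in $L$ orthogonal to $h_+,h_-,k$ are the multiples of $h_+-4\ell$, which has square $-36$. None has square $-2$. So there is a marked hyperk\"ahler $K3$ surface $(S,\omega_1,\omega_2,\omega_3)$ with $([\omega_1],[\omega_2],[\omega_3])=(h_+,h_-,k)$. We identify $H_2(S;\Z)$ with $L$.

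Let $S_+$ be $S$ with K\"ahler form $\omega_1$ and holomorphic form $\omega_2+i\omega_3$. Let $S_-$ be $S$ with K\"ahler form $\omega_2$ and holomorphic form $\omega_1-i\omega_3$. Then
\[
\Pic S_+=\langle h_+,\ell\rangle,\qquad\Pic S_-=\langle h_-,h_+-4\ell\rangle,
\]
and $h_\pm$ is ample on $S_\pm$. By Saint-Donat \cite{SD}, an ample class $h$ of square $4$ is very ample unless there is a divisor class $e$ with $e^2=0$ and $e\cdot h\in\{1,2\}$. In both our lattices $(e\cdot h_\pm)^2-4e^2$ is always divisible by $9$, so there is no such $e$. Hence $S_\pm$ is a smooth quartic $\{F_\pm=0\}\subset\CP^3$.

By Riemann--Roch, $\ell$ is the class of a line on $S_+$. The planes through this line cut out a pencil of cubics without base points, as $(h_+-\ell)^2=0$, and the line is a trisection. So a general such plane $\{\mu_0=0\}$ meets $S_+$ in the line and a smooth cubic, crossing transversely at three points. Choose a linear form $\mu'$ which is nonzero at these points, and put $\mu_\tau=\mu_0-\tau\mu'$. The curve $C_\tau=S_+\cap\{\mu_\tau=0\}$ is smooth for $0<|\tau|\le\epsilon$, with $\epsilon$ small.

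\step2 {\it The building blocks.} Let $Y_\pm=\{F_\pm+x_4^4=0\}\subset\CP^4$, a smooth quartic $3$-fold with anticanonical divisor $S_\pm$. Put
\[
Z_\tau=\{(y,[u:v])\in Y_+\times\CP^1: v\,x_4=u\,\mu_\tau\},\qquad\zeta=u/v .
\]
For $\tau\ne0$ this is the blow-up of $Y_+$ along $C_\tau$, a building block in the sense of \cite{CHNP}. Its anticanonical fibre $\{\zeta=0\}$ is $S_+$. Put $Z_+=Z_\epsilon$, and define $Z_-$ in the same way from one smooth plane section of $S_-$. The cohomology of $Z_\pm$ is torsion-free, and the image of $H^2(Z_\pm;\Z)$ in $L$ is $\Z h_\pm$. The K\"ahler class restricted from $\mathcal O(1,1)$ induces $h_\pm$ on $S$.

The map $(\zeta,\tau)$ is a proper submersion near $\zeta=0$, over the whole disc $|\tau|\le\epsilon$. Fix a smooth trivialization of it which is the identity of $S$ at $\zeta=0$. Write $Z^\circ_\pm$ for the complement of a small set $\{|\zeta|<r\}$, so that
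\[
\pd Z_+^\circ=S\times\cS^1_b,\qquad\pd Z_-^\circ=S\times\cS^1_a .
\]
Here subscripts name the coordinates on the circles. The monodromy around $\tau=\epsilon e^{i\theta}$ is a diffeomorphism $g$ of $Z_+^\circ$ equal to the identity near the boundary.

\step3 {\it The metrics.} Let $\Omega_\tau$ be the meromorphic $3$-form on $Z_\tau$ with a simple pole along $S_+$ and a fixed, suitably normalized residue. By Haskins--Hein--Nordstr\"om \cite[Th.~D]{HHN}, for $|\tau|=\epsilon$ there is a Calabi--Yau structure $(\omega_\tau,\Omega_\tau)$ on $Z_\tau\setminus S_+$ in our K\"ahler class. It is exponentially asymptotic to the cylinder over $S_+\times\cS^1_b$, which does not depend on $\tau$. By \cite[Th.~E]{HHN} it is unique with these properties.

We check that $\omega_\tau$ varies continuously in exponentially weighted norms. By its construction, $\omega_{\tau_0}=\kappa_{\tau_0}+\zeta^*\alpha+i\pd\bar\pd u$. Here $\kappa_{\tau_0}$ is a closed $(1,1)$-form on $Z_{\tau_0}$ restricting to $\omega_1$ on $S$, $\alpha$ is a $2$-form on $\CP^1\setminus\{0\}$, and $u$ decays exponentially. For $\tau$ near $\tau_0$, identify the $Z_\tau$ smoothly, compatibly with Step 2. Extend $\kappa_{\tau_0}$ to a smooth family $\kappa_\tau$ with the same properties, and put
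\[
\omega'_\tau=\kappa_\tau+\zeta^*(\alpha+c(\tau)\alpha_0)+i\pd_\tau\bar\pd_\tau u,
\]
where $\alpha_0\ge0$ is a bump form. The integral of the difference between the volume forms of $\omega'_\tau$ and $\Omega_\tau$ is affine in $c(\tau)$, with nonzero slope. Choose $c(\tau)$ to make it vanish. For small $\delta>0$ the Laplacian maps the weighted H\"older space $C^{j+2,\gamma}_\delta$ isomorphically onto the functions of integral zero in $C^{j,\gamma}_\delta$. So the implicit function theorem corrects $\omega'_\tau$ to a smooth local family of solutions. By uniqueness these are the $\omega_\tau$.

\step4 {\it Gluing.} Fix such a structure on $Z_-\setminus S_-$ too. By Step 1, the identity of $S$ is a hyperk\"ahler rotation from $S_+$ to $S_-$. So the product $G_2$-structures match, and we can form the twisted connected sum
\[
X=(Z_+^\circ\times\cS^1_a)\cup_{S\times\cS^1_a\times\cS^1_b}(Z_-^\circ\times\cS^1_b).
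\]
The blocks come from Fano $3$-folds of Picard rank $1$, and $\Z h_+\oplus\Z h_-$ is primitive in $L$. So $X$ is $2$-connected, by \cite[\S4]{CHNP}.

Nordstr\"om \cite[\S2.2--\S2.3]{No} shows that gluing defines a smooth map to the space of torsion-free $G_2$-structures on $X$ modulo isotopy. It is defined on matching pairs together with a neck length exceeding a locally uniform bound. Apply it to the compact path from Step 3, with one large neck length. We obtain a path from a class $[\varphi_0]$ to $[f^*\varphi_0]$, where $f$ is $g\times\mathrm{id}$ on the first half of $X$ and the identity on the second. By the slice theorem \cite[\S10.4]{J1}, this lifts to a path $\varphi_t$ of torsion-free structures with $\varphi_1=f^*\varphi_0$, after an isotopy of $f$. As $X$ is simply-connected, they all have holonomy $G_2$ \cite[Prop.~10.2.2]{J1}.

Let $A$ be the mapping torus of $g$, so $\pd A=S\times\cS^1_b\times\cS^1_\theta$. The mapping torus of $f$ is the closed spin $8$-manifold
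\begin{equation}\label{W}
W=(A\times\cS^1_a)\cup(Z_-^\circ\times\cS^1_b\times\cS^1_\theta).
\end{equation}

\subsection{The intersection form of the mapping torus}\label{s52}

\begin{lem}\label{var}
There is a class $\Delta\in H_3(Z^\circ_+,\pd Z_+^\circ;\Z)$ whose boundary $s\in H_2(S\times\cS^1_b;\Z)=L$ satisfies $s\cdot h_-=0$ and $s\cdot\ell=\pm3$, and whose variation $g\Delta-\Delta\in H_3(Z_+^\circ;\Z)$ is $\pm\,\ell\times\cS^1_b$.
\end{lem}

\begin{proof}
The $3$-fold $Z_0$ is singular exactly at three points, lying over the nodes of $C_0$. Near each of them the family is $xy-zv=\tau$ in suitable coordinates. The exceptional divisor is $\{z=0\}$, and the surface $\ell\times\CP^1\subset Z_0$ is the plane $\{y=z=0\}$. So $g$ is a product of Dehn twists in three disjoint spheres
\[
\Sigma_i=\{y=\bar x,\ v=-\bar z,\ |x|^2+|z|^2=\epsilon\}.
\]

Remove from $\ell\times\CP^1$ the part with $|\zeta|<r$ and small balls about the three nodes, and transport the rest to $Z_+^\circ$. We get a $4$-chain bounded by $\ell\times\cS^1_b$ and the links of the three planes. The link of a node is an $\cS^3$-bundle over $\cS^2$, and the link of the plane is a fibre. So the latter generates $H_3$ of the Milnor fibre $T^*\cS^3$. Orienting the $\Sigma_i$ suitably, we conclude that
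\begin{equation}\label{rel}
\Sigma_1+\Sigma_2+\Sigma_3=\ell\times\cS^1_b\quad\text{in }H_3(Z_+^\circ;\Z).
\end{equation}

The exact sequence of $(Z_+,Z_+^\circ)$ and the Thom isomorphism give
\[
0\longrightarrow L/\Z h_+\xrightarrow{\ \times\cS^1_b\ }H_3(Z_+^\circ;\Z)\longrightarrow H_3(Z_+;\Z)\longrightarrow0,
\]
a sequence of free abelian groups. The classes $\ell,h_-$ extend to a basis of $L/\Z h_+$, since $N$ is primitive. Intersecting with the exceptional divisor and projecting defines a map $H_3(Z_+;\Z)\to H_1(C_\epsilon;\Z)$. It takes $\Sigma_i$ to the vanishing circle of the $i$th node, up to sign. Two of these circles together do not separate $C_\epsilon$, so they extend to a basis of $H_1(C_\epsilon;\Z)$. Hence $\Sigma_1,\Sigma_2$ extend to a basis of $H_3(Z_+;\Z)$.

With \eqref{rel}, this shows that $\Sigma_1,\Sigma_2,\Sigma_3,h_-\times\cS^1_b$ extend to a basis of $H_3(Z_+^\circ;\Z)$. By Poincar\'e--Lefschetz duality there is a class $\Delta$ with $\Delta\cdot\Sigma_i=1$ for all $i$, and $\Delta\cdot(h_-\times\cS^1_b)=0$. For $t\in L$ we have $\Delta\cdot(t\times\cS^1_b)=\pm s\cdot t$. So $s\cdot h_-=0$, and $s\cdot\ell=\pm3$ by \eqref{rel}. By the Picard--Lefschetz formula, the variation is $\pm\sum_i(\Delta\cdot\Sigma_i)\Sigma_i=\pm\,\ell\times\cS^1_b$.
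\end{proof}

\begin{prop}\label{odd}
There is a class $c\in H^4(W;\Z)$ with $\int_Wc^2$ odd.
\end{prop}

\begin{proof}
Sweep $\Delta$ around $A$, and add a homology between its variation and $\pm\,\ell\times\cS^1_b$. This gives a $4$-chain $\Gamma_+$ in $A$ with
\[
\pd\Gamma_+=F_1\times\{0\}\times\cS^1_\theta+F_2\times\cS^1_b\times\{0\},
\]
where $F_1,F_2$ are cycles in $S$ representing $\pm s$ and $\pm\ell$.

Both classes are orthogonal to $h_-$. So they pair trivially with $H^2(Z_-;\Z)$, and vanish in $H_2(Z_-;\Z)$. As $H_1(S;\Z)=0$, the map $H_2(Z_-^\circ;\Z)\to H_2(Z_-;\Z)$ is injective. Hence $F_i\times\{0\}\subset S\times\cS^1_a$ bounds a $3$-chain $\Delta_i$ in $Z_-^\circ$. In terms of \eqref{W}, we get an integral $4$-cycle
\[
\Gamma=\Gamma_+\times\{0\}-\Delta_1\times\{0\}\times\cS^1_\theta-\Delta_2\times\cS^1_b\times\{0\}.
\]

We compute $\Gamma\cdot\Gamma$ modulo $2$. Let $\rho_t$ be a flow on $Z_-^\circ$ which rotates $\cS^1_a$ by $t$ near the boundary. Let $\rho'_t$ be a flow on $A$ which rotates both $\cS^1_b$ and $\cS^1_\theta$ by $t$ near the boundary. Combined with rotation by $t$ of all the circle factors in \eqref{W}, they define a flow on $W$. Let $\Gamma'$ be the image of $\Gamma$ at a small time $t>0$.

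In $A\times\cS^1_a$ the cycles $\Gamma$ and $\Gamma'$ are disjoint, as their $a$-coordinates differ. In the other half, the two $\Delta_1$ terms have different $b$-coordinates, and the two $\Delta_2$ terms have different $\theta$-coordinates. Only the cross terms remain, so
\[
\Gamma\cdot\Gamma\equiv\Delta_1\cdot\rho_t\Delta_2+\Delta_2\cdot\rho_t\Delta_1\equiv\Delta_1\cdot\rho_t\Delta_2+\Delta_1\cdot\rho_{-t}\Delta_2\pmod 2 .
\]
These are intersection numbers in $Z_-^\circ$ of chains with disjoint boundaries. As $t'$ runs from $-t$ to $t$, the number $\Delta_1\cdot\rho_{t'}\Delta_2$ changes by the intersection number of $F_1\times\{0\}$ with $F_2\times[-t,t]$ in $S\times\cS^1_a$. This is $\pm s\cdot\ell=\pm3$. So $\Gamma\cdot\Gamma$ is odd, and we let $c$ be the Poincar\'e dual of $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{g2}}\label{s53}

We first realize an odd multiple of $c$ by an $\SU(2)$-bundle. By Wu's formula $\int\lambda c$ is odd. Choose an odd multiple $m$ of $3$ with $m\int c^2\equiv-\int\lambda c\pmod 8$, and replace $c$ by $mc$. Then
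\begin{equation}\label{cong}
\int_Wc^2\equiv1\pmod 2,\qquad\int_W(c^2+\lambda c)\equiv0\pmod{24}.
\end{equation}

As $X$ is $2$-connected, $X$ minus a ball has the homotopy type of a $4$-complex. So the complement $W'$ of a tubular neighbourhood of a section of $W\to\cS^1$ has the homotopy type of a $5$-complex. Thus $c|_{W'}$ is pulled back from a generator of $H^4(\cS^4;\Z)$ by a map $W'\to\cS^4$.

By Hurewicz, $c|_X$ is dual to an embedded $3$-sphere, whose normal bundle is trivial. So $c|_X$ is also pulled back from $\cS^4$. The two maps are homotopic on $X\cap W'$ by Hopf's theorem. Since $W$ is obtained from $W'\cup X$ by attaching one $8$-cell, we get a quaternionic line bundle $E$ with $c_2(E)=c$ on the complement of a ball in $W$.

As $\pi_6(\Sp(2))=0$, the bundle $E\oplus\HH$ extends to an $\Sp(2)$-bundle $\tilde E$ on $W$. The complex Dirac index of $\tilde E-\HH^2$ is
\[
\tfrac1{12}\int_W\bigl(c^2+\lambda c-2c_4(\tilde E)\bigr),
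\]
and it is even because the bundles are quaternionic. By \eqref{cong}, $\int c_4(\tilde E)$ is divisible by $12$. Changing the extension by a generator of $\pi_7(\Sp(2))=\Z$ changes this number by $\pm12$, so we may assume it is zero. It is the Euler number of $\tilde E$. Hence $\tilde E$ has a nowhere zero section and splits off a copy of $\HH$. The complement is an $\SU(2)$-bundle $Q\to W$ with $c_2(Q)=c$.

By \eqref{su2} and \eqref{cong}, $I(W,Q)$ is odd. By Lemma \ref{root}, the same holds for an induced $G$-bundle. Let $P$ be its restriction to $X$. The bundle on $W$ determines a lift of $f$ to $P$, and makes $W\to\cS^1$ into a family, with the vertical $G_2$-structures $\varphi_t$. By Proposition \ref{mono} and \eqref{dirac}, its monodromy is $-1$.\qed

\begin{rem}
Let $G=\SU(m)$. Then $\cB_P$ is orientable \cite{Wa}, so the loop exchanges its two orientations whichever lift of $f$ is used. The normalization plays no role here: the kernel of the untwisted Dirac operator is the line of parallel spinors throughout, so its determinant is canonically trivial. The orientations of \cite{JU1} are natural in the flag structure, so $f$ preserves no flag structure on $X$. Thus no rule, continuous in the metric and natural under diffeomorphisms, assigns a flag structure to every holonomy $G_2$ metric.

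Theorem \ref{g2}, like Problem \ref{gop}, concerns $\cB_P$. We do not claim that this $P$ carries $G_2$-instantons.
\end{rem}

\end{document}
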